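\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ao}{\mathring A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title[Total $Q$-curvature and Ricci curvature]{Total $Q$-curvature and positive Ricci curvature on open four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete noncompact four-manifold with nonnegative scalar curvature, whose $Q$-curvature has integrable negative part and positive integral, is conformal to a complete manifold with Euclidean volume growth and
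\[
0<\Ric<\tfrac12R.
\]
This extends the theorem of Chang-Gursky-Yang from closed to complete manifolds. Nothing is assumed about the ends, the Weyl tensor or the volume growth. As a consequence, M.~Li's finiteness theorem for the fundamental group remains true when $Q$ changes sign but has positive integral.
\end{abstract}

\maketitle

\section{Introduction}

On a surface, the sign of the total curvature can be made pointwise by a conformal change. If a complete surface has integrable Gaussian curvature with $\int K_g\,\ud\mu_g>0$, then the theorems of Gauss-Bonnet, Cohn-Vossen and Huber make it conformal to $\mathbb S^2$, $\mathbb{RP}^2$ or $\mathbb R^2$. In each case its conformal class contains a complete metric of positive curvature.

In dimension four, the corresponding integrand is Branson's $Q$-curvature
\[
Q_g=\frac16\bigl(-\Delta_gR_g-3|\Ric_g|^2+R_g^2\bigr)=-\frac16\Delta_gR_g+4\sigma_2(A_g),
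\]
where $A_g=\frac12(\Ric_g-\frac16R_gg)$ is the Schouten tensor. We call a metric \emph{admissible} if $R_g>0$ and $\sigma_2(A_g)>0$. By \cite[Lemma 1.2]{CGY}, such a metric satisfies
\begin{equation}\label{pinch}
0<\Ric_g<\tfrac12R_g\,g .
\end{equation}
Chang, Gursky and Yang \cite{CGY} proved that a closed four-manifold with $R_g\geq0$ and $\int Q_g\,\ud\mu_g>0$ has an admissible conformal metric. Gursky and Viaclovsky \cite{GV} found a second proof. Chen \cite{Chen2} and Catino-Ndiaye \cite{CN} treated compact manifolds with umbilic boundary.

We are concerned with \emph{open} manifolds, meaning smooth, connected, complete and noncompact ones without boundary. Chang, Qing and Yang \cite{CQY} proved a Cohn-Vossen inequality for conformal metrics on $\mathbb R^4$. For such metrics, Li, Wei and Xu \cite{LWX} showed that $Q_g\geq0$ and $R_g\geq0$ imply $\Ric_g\geq0$. Without conformal flatness, Jiang, Li and Wang \cite{JLW} obtained a Bonnet-Myers theorem. M.~Li \cite{Li} then proved that an open four-manifold with $Q_g\geq0$ and $R_g\geq0$ is either Ricci-flat or has finite fundamental group, with $|\pi_1(M)|\int Q_g\,\ud\mu_g\leq8\pi^2$.

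On a closed manifold, the finiteness of $\pi_1$ needs only the sign of the integral of $Q_g$, and it comes from a conformal metric of positive Ricci curvature. Our main theorem says that the same is true on open manifolds. We write $F^\pm=\max\{\pm F,0\}$.

\begin{theorem}\label{main}
Let $(M^4,g)$ be an open four-manifold such that
\begin{equation}\label{hyp}
R_g\geq0,\qquad \int_MQ_g^-\,\ud\mu_g<\infty,\qquad \int_MQ_g\,\ud\mu_g>0 .
\end{equation}
Then there is a smooth, complete and admissible metric $\tilde g\in[g]$ with Euclidean volume growth. In particular, $0<\Ric_{\tilde g}<\frac12R_{\tilde g}\tilde g$.
\end{theorem}

Every topological or conformal property of open manifolds with positive Ricci curvature and Euclidean volume growth therefore holds under \eqref{hyp}. Here is one instance.

\begin{corollary}\label{cor}
Under \eqref{hyp}, $M$ has one end, $\pi_1(M)$ is finite, and
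\[
|\pi_1(M)|\int_MQ_g\,\ud\mu_g\leq8\pi^2 .
\]
\end{corollary}

For $Q_g\geq0$ the corollary is due to Li. To our knowledge, Theorem \ref{main} is new in that case as well. The existence results of Duncan and Wang \cite{DW} for $\sigma_k$-type equations in the positive cone on noncompact manifolds start from a metric that already lies in the cone.

The proofs in \cite{CGY,GV} rest on the conformal invariance of $\int\sigma_2$, which fails on open manifolds. For example, take a conformal metric on $\mathbb R^4$ that equals the cone $\ud r^2+s^2r^2g_{\mathbb S^3}$ outside a compact set. Then
\[
\int Q=8\pi^2(1-s),\qquad 4\int\sigma_2=8\pi^2\Bigl(1-\frac{3s-s^3}{2}\Bigr).
\]
The two integrals agree in the cylindrical limit $s\to0$. We therefore first look for a conformal metric that resembles a cylinder at infinity, in an $L^2$ sense, and whose total $Q$-curvature is at least that of $g$. We then open this cylinder to a narrow cone and use it as an obstacle in a $\sigma_2$-equation.

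The paper is arranged as follows. Section \ref{sec:pot} extends Li's integral estimates for the conformal Laplacian to $Q$-curvature of variable sign. Section \ref{sec:cyl} constructs the cylindrical metric. Section \ref{sec:pde} solves the obstacle problem. In Section \ref{sec:proof} we show that the solution is complete and has Euclidean volume growth, and we discuss the hypotheses.

\section{Potentials of the conformal Laplacian operator}\label{sec:pot}

Put $J=R/6$, let $\Ao$ be the trace-free part of $A$, and set
\[
T=Jg-A,\qquad S=4\sigma_2(A)=\tfrac32J^2-2|\Ao|^2,
\]
so that $Q=S-\Delta J$. The conformal Laplacian and the Paneitz operator are
\[
Lu=-\Delta u+Ju,\qquad Pu=\Delta^2u+\Div\bigl((4A-2Jg)\nabla u\bigr).
\]

We shall often compute with the curvature of one metric $g'\in[g]$ in another \emph{background} metric $g_0\in[g]$. Norms, derivatives and integrals then refer to $g_0$, and $A_{g'},T_{g'}$ are covariant tensors. If $g'=e^{2w}g_0$, then $J_{g'}$ denotes the usual function multiplied by $e^{2w}$, and $S_{g'},Q_{g'}$ denote the usual functions multiplied by $e^{4w}$. Thus $\int Q_{g'}$, $\int S_{g'}$, $\int|A_{g'}|^2$ and $\int|\nabla u|^4$ do not depend on the background, and
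\begin{equation}\label{conf}
\begin{gathered}
A_{g'}=A_{g_0}-\nabla^2w+\ud w\otimes\ud w-\tfrac12|\nabla w|^2g_0,\\
J_{g'}=e^{-w}L_{g_0}e^w,\qquad Q_{g'}=Q_{g_0}+P_{g_0}w .
\end{gathered}
\end{equation}
If $g'=e^{2w}g''$, then in any background
\begin{equation}\label{div}
S_{g'}-S_{g''}=-\Div X,\qquad X=2(T_{g'}+T_{g''})\nabla w+|\nabla w|^2\nabla w .
\end{equation}
This familiar divergence structure follows by integrating $\frac{\ud}{\ud t}S_{g_t}=-4\Div(T_{g_t}\nabla w)$ along $g_t=e^{2tw}g''$. The eigenvalues of $\Ao$ have modulus at most $\frac{\sqrt3}2|\Ao|$, so
\begin{equation}\label{newton}
J_{g'}\geq0\quad\Longrightarrow\quad T_{g'}(v,v)\geq-\bigl(\tfrac38S_{g'}^-\bigr)^{1/2}|v|^2 .
\end{equation}

\emph{From now on $(M,g)$ is open and satisfies \eqref{hyp}.} Fix $o\in M$ and a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. The cutoffs $\chi_j=\zeta(d_g(o,\cdot)/j)$ have compact support and satisfy $|\nabla\chi_j|_g\leq C/j$. The symbol $L$ without subscript means $L_g$. In this section the background is $g$.

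We have $J\not\equiv0$, since otherwise $Q\leq0$. Hence $L$ has a minimal positive Green function, which is symmetric; see \cite[Lemma 4.1]{Li}. Let $\rho\in C_c^\infty(M)$ be nonnegative and nonzero. As $\Omega$ runs through a smooth exhaustion, the solutions of $LU_\Omega=\rho$, $U_\Omega|_{\partial\Omega}=0$ increase to a positive solution $U$ of $LU=\rho$. We call $U$ the \emph{potential} with source $\rho$. By the maximum principle, every positive supersolution of $L$ dominates a positive multiple of $U$. In particular, potentials are bounded, and so is the ratio of any two of them.

\begin{lemma}\label{lem:finite}
Every potential $U$ satisfies
\[
\int_M\Bigl((1+J)|\nabla U|^2+U^2|A|^2+U^2|Q|+|\nabla^2U|^2+\frac{|\nabla U|^4}{U^2}\Bigr)<\infty,
\]
and $\int_\Omega J|\nabla U_\Omega|^2$ is bounded independently of $\Omega$.
\end{lemma}

\begin{proof}
We follow \cite[Lemma 5.2]{Li}. First, $\int|\nabla U_\Omega|^2\leq\int\rho U$. Next, $U_\Omega^2$ and its gradient vanish on $\partial\Omega$, so $\int U_\Omega^2\Delta J=\int J\Delta U_\Omega^2$. This reads
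\[
\int_\Omega\Bigl(U_\Omega^2\bigl(Q+2|\Ao|^2+\tfrac12J^2\bigr)+2J|\nabla U_\Omega|^2\Bigr)=2\int_\Omega J\rho\,U_\Omega .
\]
Since $U^2Q^-$ is integrable, Fatou's lemma bounds all but the last two terms in the statement.

Let $I_1=\int\chi_j^2|\nabla^2U|^2$ and $I_2=\int\chi_j^2U^{-2}|\nabla U|^4$. The functions $\Delta U$, $|\nabla U|$ and $U|\Ric|$ lie in $L^2$, so Bochner's formula gives $I_1\leq C+CI_2^{1/2}$. Integrating $\chi_j^2\Div(U^{-1}|\nabla U|^2\nabla U)$ gives $I_2\leq(2I_1^{1/2}+C)I_2^{1/2}$. Hence $I_1$ and $I_2$ are bounded independently of $j$.
\end{proof}

The next proposition is modelled on \cite[Theorem 5.3 and Lemma 7.2]{Li}, whose closed counterparts are due to Gursky \cite{Gur} and Hang-Yang \cite{HY}.

\begin{proposition}\label{prop:pot}
For a potential $U$, let $h=U^2g$, $a=-\log U$ and $N(U)=\int J_h^2=\int(\rho/U)^2$.
\begin{enumerate}
\item We have $Q\in L^1$, $A_h\in L^2$ and $\int Q\leq\int S_h$.
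\item The infimum of $\int S_h$ over all potentials is at most $16\pi^2$, and there is $Y>0$ such that
\begin{equation}\label{sob}
Y\|\varphi\|_{L^4}^2\leq\mathcal E(\varphi):=\int_M(|\nabla\varphi|^2+J\varphi^2),\qquad\varphi\in C_c^\infty(M).
\end{equation}
\item The function $a$ tends to $+\infty$ at infinity. If $N(U)\leq N$, then for all $t\in\mathbb R$,
\[
\int_M|A_h|^2+\int_{\{|a-t|\leq1\}}\bigl(|\nabla a|^4+|A_g|^2\bigr)\leq C(N,g).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $\eps>0$, put $\theta=\eps/(U+\eps)$ and $\eta=(1-\theta)^2$. In our notation, the pointwise identity of \cite[Lemma 5.1]{Li} states that $\Div\mathcal K=\eta(Q+\mathcal D)$, where
\begin{align*}
\mathcal K={}&\nabla\frac{|\nabla U|^2-JU^2}{(U+\eps)^2}-\frac{2U\Ric(\nabla U)}{(U+\eps)^2}
+\frac{4JU(U+2\eps)\nabla U}{(U+\eps)^3}+\frac{2\rho\nabla U}{(U+\eps)^2},\\
\mathcal D={}&2\bigl|\Ao_h-2\theta\bigl(\ud a\otimes\ud a-\tfrac14|\nabla a|^2g\bigr)\bigr|^2+2\theta J^2\\
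&+2\theta(1+3\theta)J|\nabla a|^2-2\theta JJ_h-\tfrac32J_h^2 .
\end{align*}
Li's estimate for $\nabla J$ uses $Q\geq0$, so we remove this derivative. The field $\mathcal K'=\mathcal K+\eta\nabla J-J\nabla\eta$ satisfies
\begin{gather*}
|\mathcal K'|\leq C_\eps\bigl(|\nabla^2U|+U^{-1}|\nabla U|^2+U|A|+\rho\bigr)|\nabla U|,\\
\Div\mathcal K'=\eta(Q+\mathcal D)+\eta\Delta J-J\Delta\eta .
\end{gather*}
By Lemma \ref{lem:finite} and $\Delta J=S-Q$, the field $\mathcal K'$ and each term of its divergence are integrable. Testing with $\chi_j$ gives $\int\Div\mathcal K'=0$.

We claim that $\int\eta\Delta J\geq\int J\Delta\eta$. The function $v=U_\Omega/U\in[0,1]$ satisfies $U\Delta v=-2\ip{\nabla v}{\nabla U}-(1-v)\rho$. Dropping the term $2J\eta|\nabla v|^2$, we get
\begin{align*}
\int_\Omega\eta v^2\Delta J&=\int_\Omega J\Delta(\eta v^2)\\
&\geq\int_\Omega Jv^2\Delta\eta+4\int_\Omega Jv\Bigl\langle\nabla v,\nabla\eta-\frac\eta U\nabla U\Bigr\rangle-2\int_\Omega J\eta v(1-v)\frac\rho U .
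\end{align*}
As $\Omega$ exhausts $M$, the field $\sqrt J\,U\nabla v=\sqrt J(\nabla U_\Omega-v\nabla U)$ stays bounded in $L^2$ and tends to zero locally uniformly. Also $|\nabla\eta-\eta\nabla U/U|\leq C_\eps U|\nabla U|$ and $\sqrt J\,\nabla U\in L^2$. So the last two integrals tend to zero, which proves the claim. We conclude that
\begin{equation}\label{QD}
\int_M\eta(Q+\mathcal D)\leq0 .
\end{equation}
Let $\eps\to0$. Since $Q^-\in L^1$ and $J_h$ has compact support, Fatou's lemma gives
\begin{equation}\label{gursky}
\int_MQ+2\int_M|\Ao_h|^2\leq\tfrac32N(U).
\end{equation}
This proves (1).

(2) Fix $\varphi\neq0$. For $\Omega\supset\operatorname{supp}\varphi$, the first Dirichlet eigenvalue of $Lu=\mu\varphi^2u$ is at most $\mathcal E(\varphi)/\int\varphi^4$. Normalize the eigenfunctions at $o$. By Harnack's inequality they subconverge to a potential $U$ with source $\mu\varphi^2U$, where $\mu\leq\mathcal E(\varphi)/\int\varphi^4$. Therefore
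\[
0<\int Q\leq\int S_h\leq\tfrac32\mu^2\int\varphi^4\leq\tfrac32\bigl(\mathcal E(\varphi)/\|\varphi\|_{L^4}^2\bigr)^2 .
\]
This gives \eqref{sob}. Along a concentrating standard bubble, the right-hand side tends to $16\pi^2$.

(3) Applying \eqref{sob} to $U_\Omega$ shows that $U\in L^4$. Off $\operatorname{supp}\rho$ we have $L(U^m)\leq0$ for $m\geq1$, so $Y\|\xi U^m\|_{L^4}^2\leq\int|\nabla\xi|^2U^{2m}$ for cutoffs $\xi$ supported there. As in \cite[Lemma 7.4]{Li}, Moser iteration gives $U(p)\leq C\|U\|_{L^4(B_g(p,1))}\to0$ as $p\to\infty$.

The bound on $A_h$ follows from \eqref{gursky}. Using it and $2\theta JJ_h\leq\theta J^2+J_h^2$ in \eqref{QD}, we bound $\int\eta(\theta^2|\nabla a|^4+\theta J^2)$. With $\eps=e^{-t}$, this controls $|\nabla a|^4+J^2$ on $\{|a-t|\leq2\}$. Finally, multiply $2|\Ao|^2=\frac32J^2-Q-\Delta J$ by a bump function of $a-t$ and integrate by parts twice. Since $\Delta a=|\nabla a|^2-J+J_h$, this bounds the integral of $|\Ao|^2$ over $\{|a-t|\leq1\}$.
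\end{proof}

\begin{lemma}\label{lem:two}
For positive functions $U_1,U_2$, let $\tau=\frac12\log(U_1/U_2)$. The following estimates hold for all $t\in\mathbb R$.
\begin{enumerate}
\item If $U_1,U_2$ are potentials with $N(U_i)\leq N$, then
\[
\int_{\{|\tau-t|\leq1\}}|\nabla\tau|^4\leq C(N,g).
\]
\item If $LU_1=0$ on $M$ and $U_2$ is the potential with source $\rho$, then
\[
\int_{\{|\tau-t|\leq1\}}U_1^2U_2^2\leq CY^{-2}\Bigl(\int_MU_1\rho\Bigr)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h_i=U_i^2g$, $a_i=-\log U_i$ and $b=|A_{h_1}|+|A_{h_2}|$. Apply \eqref{div} to $h_1=e^{4\tau}h_2$. Then $\ip X{\nabla\tau}\geq4|\nabla\tau|^4-Cb^2$. Test with $\beta(\tau-t)\zeta(a_1/s)$, where $0\leq\beta\leq3$, $0\leq\beta'\leq1$ and $\beta'=1$ on $[-1,1]$. This gives
\[
\int\beta'\zeta\,|\nabla\tau|^4\leq C\int_Mb^2+\frac Cs\int_{\{s\leq a_1\leq2s\}}\bigl(b^2+|\nabla a_1|^4+|\nabla a_2|^4\bigr).
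\]
For $s\geq1+\sup|a_1-a_2|$, Proposition \ref{prop:pot}(3) bounds the right-hand side by $C(N,g)$. Let $s\to\infty$.

(2) Let $u=\min\{U_{2,\Omega},e^{-2t}U_1\}$. For the bilinear form of $\mathcal E$ we have
\[
\mathcal E(u,U_{2,\Omega}-u)=\mathcal E\bigl(e^{-2t}U_1,(U_{2,\Omega}-e^{-2t}U_1)^+\bigr)=0 .
\]
Hence $Y\|u\|_{L^4}^2\leq\mathcal E(u)=\int u\rho\leq e^{-2t}\int U_1\rho$. Let $\Omega$ exhaust $M$, and note that $\min\{U_2,e^{-2t}U_1\}\geq e^{-t-1}\sqrt{U_1U_2}$ on $\{|\tau-t|\leq1\}$.
\end{proof}

\section{A Cohn-Vossen-type comparison}\label{sec:cyl}

Let $U_1,U_2$ be smooth positive functions with $LU_i=0$ outside a compact set $K$. Put
\[
c=U_1U_2\,g,\qquad\tau=\tfrac12\log(U_1/U_2),\qquad h_i=U_i^2g,\qquad a_i=-\log U_i .
\]
In this section the background is $c$. We write $\lambda=|\nabla\tau|$, $A_i=A_{h_i}$ and $b=|A_1|+|A_2|$. We call $(U_1,U_2)$ a \emph{cylindrical pair} if $b\in L^2$ and, for $i=1,2$,
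\begin{equation}\label{pair}
\sup_t\int_{\{|a_i-t|\leq1\}}\bigl(|\nabla a_i|^4+|A_g|^2\bigr)<\infty,\qquad
\sup_t\int_{\{|\tau-t|\leq1\}}(1+\lambda^4)<\infty .
\end{equation}
Since $h_1=e^{2\tau}c$ and $h_2=e^{-2\tau}c$, the formulas \eqref{conf} give
\begin{equation}\label{cyl}
\begin{gathered}
\nabla^2\tau=\tfrac12(A_2-A_1),\qquad A_c=\tfrac12\lambda^2c-\ud\tau\otimes\ud\tau+E,\\
Q_c=\tfrac12(Q_{h_1}+Q_{h_2}),\qquad P\tau=\tfrac12(Q_{h_1}-Q_{h_2}),
\end{gathered}
\end{equation}
where $E=\frac12(A_1+A_2)$. Outside $K$ the tensors $A_i$ are trace-free, so $\Delta\tau=0$ and $J_c=\lambda^2$ there. Up to errors in $L^2$, these are the formulas for a round cylinder and its height function. Moreover, $Q_c$ and $P\tau$ are integrable, and $\int Q_{h_i}=\int S_{h_i}$.

\begin{proposition}\label{prop:CV}
Every cylindrical pair satisfies $\int_MQ_g\leq\int_MQ_c$.
\end{proposition}

\begin{proof}
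Let $x=\frac12(a_1+a_2)$ and $y=\log(2\cosh\tau)>|\tau|$. Then $g=e^{2x}c$, and we must show that the integrable function $Px=Q_g-Q_c$ has nonpositive integral. The metric $e^{2y}c=(U_1+U_2)^2g$ is scalar-flat outside $K$. Its Schouten tensor
\[
E-\tanh\tau\,\nabla^2\tau+\sech^2\tau\,\bigl(\tfrac12\lambda^2c-2\,\ud\tau\otimes\ud\tau\bigr)
\]
lies in $L^2$ by \eqref{pair}. Hence $Py\in L^1$.

Set $\Xi=|\nabla x|^4+\lambda^4+|A_g|^2+b^2$. By \eqref{conf} and \eqref{cyl}, we have $|\nabla^2x|^2+|\nabla^2y|^2+|A_c|^2\leq C\Xi$. Since $|a_i|\leq|x|+y$, the bounds \eqref{pair} give
\begin{equation}\label{linear}
\int_{\{|x|+y\leq r\}}(1+\Xi)\leq Cr,\qquad r\geq1 .
\end{equation}

\emph{Step 1: estimates where $g$ is much smaller than $c$.} Fix $0<\eps<\frac14$ and $s\geq1$, and let $Z_s=\{x+\eps y\leq s\}$. On $Z_s$ we have $x\leq2s-\frac\eps2(|x|+y)$. So \eqref{linear} yields
\begin{equation}\label{Z1}
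\int_{Z_s}e^x(1+\Xi)<\infty,\qquad\Vol_g(Z_s)<\infty .
\end{equation}
We claim that
\begin{equation}\label{Z2}
\int_{Z_s}e^x\bigl(|\nabla\Delta x|+|\nabla\Delta y|\bigr)<\infty .
\end{equation}
Let $J$ denote the function $R_g/6$, with no conformal weight. Outside $K$,
\[
\Delta x=\lambda^2-|\nabla x|^2-e^{2x}J,\qquad\Delta y=\lambda^2\sech^2\tau .
\]
There the integrand in \eqref{Z2} is at most $Ce^x\Xi^{3/4}+e^{3x}|\nabla J|$. It therefore suffices to prove $\int_{Z_s}|\nabla J|_g\,\ud\mu_g<\infty$.

Let $\xi=\chi_j\,\zeta(x+\eps y-s)$. Multiply $\Delta_gJ\leq\frac32J^2+Q^-$ by $\xi^2(1+J)^{-1/2}$ and integrate by parts. With all quantities taken in $g$, Young's inequality gives
\[
\int\xi^2\frac{|\nabla J|_g^2}{(1+J)^{3/2}}\,\ud\mu_g\leq C\int_{Z_{s+2}}\bigl((1+J)^{3/2}+|\nabla\xi|_g^3+Q^-\bigr)\ud\mu_g .
\]
The right-hand side is bounded independently of $j$ by \eqref{Z1}, because
\[
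\bigl(J^{3/2}+|\nabla x|_g^3+|\nabla y|_g^3\bigr)\ud\mu_g\leq Ce^x\,\Xi^{3/4}\,\ud\mu_c .
\]
The claim now follows from $|\nabla J|_g\leq(1+J)^{-3/2}|\nabla J|_g^2+(1+J)^{3/2}$.

\emph{Step 2: a convex test function.} Choose a smooth convex function $\psi$ with $\psi=0$ on $[-\eps,\infty)$ and $\psi'=-1$ on $(-\infty,-2\eps]$. Define
\[
z=\frac{x-s}{s+y},\qquad\Psi(x,y)=(s+y)\psi(z),
\]
and set
\[
\eta_1=-\partial_x\Psi=-\psi'(z),\qquad\eta_2=-\partial_y\Psi=z\psi'(z)-\psi(z).
\]
Then $0\leq\eta_1\leq1$ and $0\leq\eta_2\leq2\eps$, and both functions vanish outside $Z_s$. Their derivatives are supported in $D_s=\{-2\eps\leq z\leq-\eps\}$, where $|x|\leq s+y$. As $s\to\infty$, we have $z\to-1$ locally uniformly. Thus $\eta_1\to1$, and $D_s\cap K=\emptyset$ for large $s$.

Let $H=2J_cc-4A_c$, which equals $4\,\ud\tau\otimes\ud\tau-4E$ outside $K$. For smooth $\eta$ and $u$,
\begin{equation}\label{parts}
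\begin{split}
\int\chi_j\eta\,Pu={}&\int\chi_j\bigl(\Delta\eta\,\Delta u+H(\nabla\eta,\nabla u)\bigr)\\
&+\int\ip{\nabla\chi_j}{\Delta u\,\nabla\eta-\eta\nabla\Delta u+\eta H\nabla u}.
\end{split}
\end{equation}
We add the two identities for $(\eta,u)=(\eta_1,x)$ and $(\eta_2,y)$. Completeness of $g$ enters here: since $|\nabla\chi_j|_c\leq Ce^x/j$, the last integrals tend to zero as $j\to\infty$ by \eqref{Z1} and \eqref{Z2}.

The Hessian of $\Psi$ is $\frac{\psi''(z)}{s+y}(1,-z)\otimes(1,-z)$, and its third derivatives are $O((s+y)^{-2})$. So, apart from the factor $\chi_j$, the remaining integrands add up on $D_s$ to
\[
-\frac{\psi''(z)}{s+y}\Bigl((\Delta x-z\Delta y)^2+4\ip{\nabla\tau}{\nabla x-z\nabla y}^2\Bigr)
+O\Bigl(\frac{b\,\Xi^{1/2}}{s+y}+\frac{\Xi}{(s+y)^2}\Bigr),
\]
and to zero elsewhere. The first term is nonpositive. Splitting $D_s$ according to $2^ks\leq s+y<2^{k+1}s$ and using \eqref{linear}, we find $\int_{D_s}(s+y)^{-2}\Xi\leq C/s$. Since $b\in L^2$, it follows that
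\[
\int_M(\eta_1Px+\eta_2Py)\leq C_\eps s^{-1/2}.
\]
Letting $s\to\infty$ gives $\int Px\leq2\eps\int|Py|$, and $\eps$ was arbitrary.
\end{proof}

We now obtain cylindrical pairs from Martin's construction of positive solutions. The positivity of $\int Q_g$ forces $\tau$ to be proper.

\begin{proposition}\label{prop:proper}
For every potential $U_0$ there is $V>0$ with $LV=0$ on $M$ such that $(V,U_0)$ is a cylindrical pair and $V/U_0\to\infty$ at infinity. Moreover,
\begin{equation}\label{8pi}
\int_MQ_g\leq8\pi^2 .
\end{equation}
\end{proposition}

\begin{proof}
In this proof we integrate with respect to $g$. Let $\rho_0$ be the source of $U_0$. Suppose $0\leq\rho\leq1$ equals $1$ on $B_g(p,r)$ and is supported in $B_g(p,2r)$. For small $r$, comparison with the Dirichlet solution on $B_g(p,3r)$ shows that its potential $W$ is at least $r^2/C$ on $B_g(p,2r)$. So $N(W)\leq N_0$ for a universal constant $N_0$.

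Given $p_i\to\infty$, choose such sources $\rho_i$ at $p_i$, with potentials $W_i$. Rescale them so that $\int W_i\rho_0=\int U_0\rho_i=1$; this does not change $N(W_i)$. By Harnack's inequality, a subsequence converges locally smoothly to a positive solution of $LV=0$. Proposition \ref{prop:pot}(3), Lemma \ref{lem:two} and Fatou's lemma show that $(V,U_0)$ is a cylindrical pair.

Suppose that $V(p_i')/U_0(p_i')\leq C$ for some sequence $p_i'\to\infty$. Construct $\rho_i'$, $W_i'$ and a limit $V'$ from this sequence. We take the supports so small that $V\leq2CU_0$ on them, and then $\int V\rho_i'\leq2C$. Apply Proposition \ref{prop:pot}(3) to $W_j'$, Lemma \ref{lem:two}(1) to $(W_i,W_j')$, and Lemma \ref{lem:two}(2) to $(V,W_j')$. In the limit, $(V,V')$ is a cylindrical pair. Both $V^2g$ and $V'^2g$ are scalar-flat on all of $M$, so their $Q$-curvatures are nonpositive. Proposition \ref{prop:CV} then gives $\int Q_g\leq0$, contrary to \eqref{hyp}. Hence $V/U_0\to\infty$.

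Finally, Proposition \ref{prop:CV} for $(V,U_0)$ gives $\int Q_g\leq\frac12\int S_{U_0^2g}$. Taking the infimum over $U_0$ and using Proposition \ref{prop:pot}(2), we get \eqref{8pi}.
\end{proof}

\emph{For the rest of the paper we fix such a pair $(U_1,U_2)=(V,U_0)$.} Thus $\tau$ is proper and bounded below, and $\int Q_c>0$.

\begin{lemma}\label{lem:Lq}
For all $\delta>0$ and $q\geq4$, we have $\int_Me^{-\delta\tau}\lambda^q\,\ud\mu_c<\infty$.
\end{lemma}

\begin{proof}
We may assume $\delta\leq1$. Outside $K$, \eqref{cyl} gives $\Ric_c(\nabla\tau,\nabla\tau)=2E(\nabla\tau,\nabla\tau)$ and $E=A_1+\nabla^2\tau$. Bochner's formula then yields the weak inequality
\[
\Delta\lambda-2\ip{\nabla\tau}{\nabla\lambda}\geq-2|A_1|\lambda ,
\]
which is a variant of the one behind Colding's gradient estimate \cite{Col}. Write $q=2m+2$. Let $\gamma_n$ be the convex $C^1$ function that equals $t^m$ on $[0,n]$ and is affine on $[n,\infty)$. Then $u=\gamma_n(\lambda)$ satisfies $u\leq C_n\lambda$ and
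\[
\Delta u^2-2\ip{\nabla\tau}{\nabla u^2}\geq2|\nabla u|^2-4m|A_1|u^2 .
\]
Take $t_0>\max_K\tau$ and $t_1>t_0+1$. Let $\beta(\tau)$ be $e^{-\delta\tau/2}$ times a standard cutoff that equals $1$ on $[t_0+1,t_1]$ and vanishes outside $[t_0,t_1+1]$. Multiply by $\beta^2$ and integrate by parts. The left-hand side becomes $\int\bigl((\beta^2)''+2(\beta^2)'\bigr)\lambda^2u^2$, and the coefficient equals $-\delta(2-\delta)\beta^2$ on $[t_0+1,t_1]$. For $\xi=\beta u$, using \eqref{pair} on the last interval, we obtain
\[
\int\bigl(|\nabla\xi|^2+\lambda^2\xi^2\bigr)\leq C_{m,\delta}\int|A_1|\xi^2+C_{t_0}+C_ne^{-\delta t_1},
\]
where $C_{t_0}$ does not depend on $n$ or $t_1$.

Since $J_c=\lambda^2$ and \eqref{sob} is conformally invariant, the left-hand side is at least $Y\|\xi\|_{L^4}^2$. Fix $t_0$ so large that $C_{m,\delta}\|A_1\|_{L^2(\{\tau\geq t_0\})}\leq Y/2$, and absorb the first term on the right. Let $t_1\to\infty$ and then $n\to\infty$.
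\end{proof}

\section{A $\sigma_2$-equation with an obstacle}\label{sec:pde}

Since $\int Q_c>0$ and $P\tau\in L^1$, we can fix $\eps\in(0,\frac12)$ such that
\[
F_0=Q_c+\frac{3\eps-\eps^3}2\,P\tau\qquad\text{satisfies}\qquad4\delta:=\int_MF_0>0 .
\]
The obstacle is the metric $\hat g=e^{2\eps\tau}c$. The aim of this section is the following result.

\begin{theorem}\label{thm:obstacle}
There is a smooth function $\phi\geq-2$ on $M$ such that $e^{2\phi}\hat g$ is admissible.
\end{theorem}

We need two integral estimates, both proved in the background $c$. The first says that a potential which is large on a fixed compact set must carry positive $\sigma_2$-curvature.

\begin{lemma}\label{lem:lower}
There are a compact set $K_0$ and a constant $C_0$ with the following property. If $U$ is a potential, $h=U^2g=e^{2\phi}\hat g$ and $m=\min_{K_0}\phi$, then
\[
\int_M\min\{1,e^{\phi-m+C_0}\}\,S_h^+\geq2\delta .
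\]
\end{lemma}

\begin{proof}
By \eqref{conf} and \eqref{cyl},
\[
A_{\hat g}=(1-\eps^2)\bigl(\tfrac12\lambda^2c-\ud\tau\otimes\ud\tau\bigr)+E-\eps\nabla^2\tau,
\]
so $T_{\hat g}\geq(\frac14\lambda^2-Cb)c$. The relation $S=Q+\Delta J$ for $\hat g$ reads
\[
S_{\hat g}=Q_c+\eps P\tau+\Div\bigl(\nabla J_{\hat g}-2\eps J_{\hat g}\nabla\tau\bigr).
\]
Outside $K$ we have $J_{\hat g}=(1-\eps^2)\lambda^2$. Also, $P\tau$ is the divergence of a smooth field that equals $-4\lambda^2\nabla\tau+4E\nabla\tau$ outside $K$. Hence $S_{\hat g}=F_0+\Div Z$ for a smooth field $Z$ with
\[
Z=(1-\eps^2)\bigl(\nabla\lambda^2-2\eps E\nabla\tau\bigr)\quad\text{outside }K .
\]
In particular, $|Z|\leq C(b\lambda+\mathbf 1_K)$.

Let $X$ be the field in \eqref{div} for $h=e^{2\phi}\hat g$, so that $S_h=F_0-\Div(X-Z)$. By \eqref{newton},
\[
2T_h(\nabla\phi,\nabla\phi)\geq-\tfrac12|\nabla\phi|^4-\tfrac34S_h^- .
\]
Together with the bounds on $T_{\hat g}$ and $Z$, Young's inequality gives
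\[
\ip{X-Z}{\nabla\phi}\geq-\tfrac34S_h^--F_1,\qquad F_1=C(b^2+\mathbf 1_K)\in L^1,
\]
where $C$ does not depend on $U$.

For $D\in\mathbb R$, let $\eta=(1+e^{D-\phi})^{-1}$, so that $\nabla\eta=\eta(1-\eta)\nabla\phi$. We test the identity for $S_h$ with $\eta\,\zeta(\tau/s)$. We have $\phi=\log(U/U_0)-(1+\eps)\tau$, where $\log(U/U_0)$ is bounded and has gradient in $L^4$ by Lemma \ref{lem:two}(1). On $\{s\leq\tau\leq2s\}$, therefore, $\eta=O(e^{-s})$ and $\int\lambda|X-Z|=O(s)$. So the term containing $\zeta'$ disappears as $s\to\infty$, and
\[
\int\eta S_h\geq\int\eta F_0-\int\eta(1-\eta)\bigl(\tfrac34S_h^-+F_1\bigr).
\]
Adding $\int\eta S_h^-$ to both sides, we get
\[
\int\eta S_h^+\geq4\delta-\int(1-\eta)(|F_0|+F_1).
\]
Choose $K_0$ with $\int_{M\setminus K_0}(|F_0|+F_1)\leq\delta$, and $C_0$ with $e^{-C_0}\int_M(|F_0|+F_1)\leq\delta$. Taking $D=m-C_0$ proves the lemma.
\end{proof}

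\begin{lemma}\label{lem:upper}
There is a constant $C_1$ such that $\int_MS_{\tilde g}\leq C_1$ for every admissible metric $\tilde g\in[g]$, complete or not.
\end{lemma}

\begin{proof}
The conformal factor of $\tilde g$ is a positive supersolution of $L$. After scaling $\tilde g$ by a constant, we may therefore write $h_2=U_0^2g=e^{2w}\tilde g$ with $w\leq0$. Test \eqref{div} with $e^{\alpha w}\zeta_s^4$, where $0<\alpha\leq1$ and $\zeta_s=\zeta(\tau/s)$:
\[
\int e^{\alpha w}\zeta_s^4(S_{h_2}-S_{\tilde g})=\int e^{\alpha w}\bigl(\alpha\zeta_s^4\ip X{\nabla w}+4\zeta_s^3\ip X{\nabla\zeta_s}\bigr).
\]
We have $0\leq T_{\tilde g}\leq3J_{\tilde g}\,c$. Apply the Cauchy-Schwarz inequality to $T_{\tilde g}$, and absorb the other terms into $\alpha\zeta_s^4|\nabla w|^4$. This gives
\[
\int e^{\alpha w}\zeta_s^4S_{\tilde g}\leq C\int|A_2|^2+C_\alpha\int\bigl(\xi^4+J_{\tilde g}\xi^2\bigr),\qquad\xi=|\nabla\zeta_s|,
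\]
with $C$ universal. The operator $L_c-J_{\tilde g}$ has a positive solution by \eqref{conf}, so it is nonnegative. Hence, for large $s$,
\[
\int J_{\tilde g}\xi^2\leq\int\bigl(|\nabla\xi|^2+\lambda^2\xi^2\bigr)\leq\frac C{s^2}\int_{\{\tau\leq2s\}}(b^2+\lambda^4)=O(1/s).
\]
Also $\int\xi^4=O(s^{-3})$. Let $s\to\infty$ and then $\alpha\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstacle}]
The background is now $\hat g$, and $A_\phi,J_\phi,S_\phi$ refer to $e^{2\phi}\hat g$. We pass freely between $\phi$ and the function $U$ defined by $e^{2\phi}\hat g=U^2g$.

\emph{Step 1: the equation.} Choose geodesic balls $B_p\subset B_g(p,1)$ centered at the points $p\in M$, with radii locally bounded below. We take them so small that the mean of any positive supersolution $u$ of $L_{\hat g}$ over $B_p$ is at most $2u(p)$. Then choose a smooth function $\Lambda>0$ so large that
\begin{equation}\label{Lambda}
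\Vol(B_p)\inf_{B_p}\Lambda>2C_1\quad\text{for all }p,\qquad\tfrac12\inf_{B_o}\sqrt{\tfrac23\Lambda}>\mu_1,
\end{equation}
where $\mu_1$ is the first Dirichlet eigenvalue of $L_{\hat g}$ on $B_o$. Fix a smooth $f>0$ with $\int f\leq\delta$ and $\int f<\int Q_g$. Let $\omega(t)=\zeta(t+1)$, which equals $1$ for $t\leq0$ and $0$ for $t\geq1$. For $j$ so large that $\tau\leq j$ on $B_o$, put
\[
\Lambda_j=\zeta(\tau/j)\Lambda,\qquad F_j(p,\phi)=f(p)+\Lambda_j(p)\,\omega(\phi).
\]
Let $\nu\in C_c^\infty(M)$ satisfy $0\leq\nu<1$, and $\nu\geq\frac12$ on $B_o$. For $t\in[0,1]$, consider
\begin{equation}\label{eq}
J_\phi=t\nu\,\Phi,\qquad\Phi=\sqrt{\tfrac23F_j(\cdot,\phi)+\tfrac43|\Ao_\phi|^2}.
\end{equation}
This is the deformation of Gursky-Viaclovsky \cite{GV} with a parameter that depends on the point. Outside $\operatorname{supp}\nu$ it is the linear equation $LU=0$. Every solution satisfies $J_\phi\geq0$ and
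\begin{equation}\label{SleqF}
S_\phi=t^2\nu^2F_j-2(1-t^2\nu^2)|\Ao_\phi|^2\leq F_j .
\end{equation}

\emph{Step 2: local estimates for fixed $j$ and $\nu$.} The trace-free tensor $\Theta=4t\nu\Ao_\phi/(3\Phi)$ has operator norm at most $\max\nu<1$. The derivative of $t\nu\Phi-J_\phi$ with respect to $\nabla^2\phi$ is $\hat g-\Theta$. So this operator is uniformly elliptic. It is also convex in $\nabla^2\phi$ and nonincreasing in $\phi$.

Equation \eqref{eq} gives $\ip{\hat g-\Theta}{A_\phi}=2t\nu F_j/(3\Phi)$. On compact sets, therefore,
\[
\ip{\hat g-\Theta}{\nabla^2\phi}+(\hat g+\Theta)(\nabla\phi,\nabla\phi)=O(1).
\]
Hence $e^{\alpha\phi}$ is a supersolution for small $\alpha>0$, and a subsolution for large $\alpha$, of linear uniformly elliptic equations with bounded coefficients. The weak Harnack inequality and the local maximum principle \cite[Theorems 9.22 and 9.20]{GT} bound the local oscillation of $\phi$.

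The operator is smooth, grows quadratically in $\nabla\phi$, and satisfies the natural structure conditions of Trudinger \cite{Tru}, uniformly in the value of $\phi$. For convex uniformly elliptic equations of this kind, \cite{Tru} gives interior $C^{2,\alpha}$ bounds in terms of the supremum of the solution. We apply this to $\phi-\phi(o)$. With Schauder theory, it bounds all derivatives of $\phi-\phi(o)$ on interior compact sets, independently of $t$ and of $\phi(o)$.

\emph{Step 3: a potential solving \eqref{eq} with $t=1$.} Let $\Omega_k$ be a smooth connected exhaustion. Let $H_k$ solve $LH_k=0$ in $\Omega_k$, with constant boundary values and $H_k(o)=1/k$. Consider \eqref{eq} on $\Omega_k$ with $U=H_k$ on the boundary. Then $U\geq H_k$.

We claim that $U(o)\leq C$ for all large $k$, all $t$ and all solutions. Otherwise there are solutions with $k\to\infty$ and $U(o)\to\infty$. Each $U-H_k$ is the Dirichlet solution with source $LU$, which is supported in $\operatorname{supp}\nu$. By Step 2, the functions $U/U(o)$ subconverge to a potential $W$, and $\phi\to\infty$ locally uniformly. Then \eqref{SleqF} gives $S_{W^2g}\leq f$. So $\int Q_g\leq\int f$ by Proposition \ref{prop:pot}(1), contradicting the choice of $f$.

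For large $k$ we now run the continuity method in $t$, starting from $U=H_k$. The linearized Dirichlet problem is invertible because the operator is nonincreasing in $\phi$. The claim and Step 2 give a priori bounds near $\operatorname{supp}\nu$, and linear theory gives them on the rest of $\overline\Omega_k$. So there is a solution for $t=1$.

This solution cannot satisfy $\phi\leq0$ on all of $B_o$. Indeed, \eqref{Lambda} would then give $L_{\hat g}e^\phi>\mu_1e^\phi$ there, which is impossible for a positive function. Letting $k\to\infty$, we obtain a potential that solves \eqref{eq} on $M$ with $t=1$. Apply Lemma \ref{lem:lower} to it, using \eqref{SleqF}, $\int f\leq\delta$, and the fact that $\phi\leq1$ wherever $\omega(\phi)\neq0$. Altogether,
\begin{equation}\label{twosided}
\max_{\overline B_o}\phi\geq0,\qquad\delta\exp\bigl(\min_{K_0}\phi\bigr)\leq e^{1+C_0}\int_M\Lambda_j\,\omega(\phi).
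\end{equation}

\emph{Step 4: the limit $\nu\to1$.} Keep $j$ fixed, and take $\nu_i=1-1/i$ on $\Omega_i$. There the equation becomes
\[
4\sigma_2\bigl(A_\phi+s_iJ_\phi\,\hat g\bigr)=F_j(\cdot,\phi),\qquad J_\phi>0,\qquad1+4s_i=(1-1/i)^{-1}.
\]
Chen's local estimate \cite[Theorem 1(a); see also Corollary 2]{Chen1} bounds $|\nabla^2\phi|+|\nabla\phi|^2$ on a ball for solutions of this equation on the doubled ball. The bound depends only on the background geometry and on bounds for $\sqrt{F_j}$ and its first two derivatives in $(p,\phi)$. It is uniform in $s_i\in[0,\frac14]$. In our case it is also independent of the size of $\phi$.

By \eqref{twosided} and $\int\Lambda_j<\infty$, the solutions are locally bounded in $C^2$. Since $F_j\geq f>0$, the equation is locally uniformly elliptic along them, and the Evans-Krylov theorem gives higher estimates. A subsequence converges to a smooth function $\phi_j$ on $M$ with $J_{\phi_j}>0$ and $S_{\phi_j}=F_j(\cdot,\phi_j)$. It still satisfies \eqref{twosided}.

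\emph{Step 5: the limit $j\to\infty$.} The metric $e^{2\phi_j}\hat g$ is admissible on all of $M$, so Lemma \ref{lem:upper} gives $\int\Lambda_j\omega(\phi_j)\leq C_1$. Thus \eqref{twosided} holds with bounds independent of $j$. On each compact set, $F_j$ is eventually independent of $j$. The estimates of Step 4 give a smooth subsequential limit $\phi$ with
\[
J_\phi>0,\qquad S_\phi=f+\Lambda\,\omega(\phi)>0 .
\]
Suppose that $\phi(p)<-2$. Then the mean of $e^\phi$ over $B_p$ is less than $2e^{-2}<\frac12$, so $\phi\leq0$ on at least half of $B_p$. By \eqref{Lambda}, $\int S_\phi>C_1$, which contradicts Lemma \ref{lem:upper}. Hence $\phi\geq-2$.
\end{proof}

\section{Proof of main theorem and further discussions}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tilde g=e^{2\phi+2\eps\tau}c$ be the metric of Theorem \ref{thm:obstacle}. It has positive Ricci curvature by \eqref{pinch}. In this proof, balls and distances refer to $\tilde g$. The function $u=e^{\eps\tau/2}$ is proper. For $q>8$, the bound $\phi\geq-2$ and Lemma \ref{lem:Lq} give
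\[
\int_M|\nabla u|_{\tilde g}^q\,\ud\mu_{\tilde g}\leq C_q\int_Me^{-(q/2-4)\eps\tau}\lambda^q\,\ud\mu_c<\infty .
\]
Suppose that $B(p,100r)$ is relatively compact. Then the Bishop-Gromov inequality and Buser's Poincar\'e inequality \cite{Bus} hold on the balls contained in $B(p,10r)$. They imply Morrey's inequality \cite[Theorem 5.1]{HK}, and hence
\begin{equation}\label{morrey}
\operatorname{osc}_{B(p,r)}u\leq C_q\,r\,\Vol_{\tilde g}(B(p,r))^{-1/q}.
\end{equation}

\emph{Completeness.} Let $\ell$ be the supremum of the radii $r$ for which $B(o,r)$ is relatively compact, and suppose that $\ell<\infty$. Then some unit speed geodesic $\gamma:[0,\ell)\to M$ from $o$ leaves every compact set. Put
\[
\vartheta=\tfrac{199}{200},\qquad p_i=\gamma(\ell-\vartheta^i\ell),\qquad r_i=\vartheta^i\ell/200 .
\]
The balls $B(p_i,100r_i)$ are relatively compact, $d(p_i,p_{i+1})\leq r_i$, and $B(p_i,r_i)\subset B(p_{i+1},3r_{i+1})$. By the Bishop-Gromov inequality,
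\[
\Vol_{\tilde g}B(p_i,r_i)\geq3^{-4i}\Vol_{\tilde g}B(p_0,r_0).
\]
So \eqref{morrey} gives $|u(p_{i+1})-u(p_i)|\leq C_q(3^{4/q}\vartheta)^i$, which is summable for large $q$. This contradicts the properness of $u$. Therefore $\tilde g$ is complete.

\emph{Volume growth.} Now \eqref{morrey} holds for all balls, so $u\leq Cr$ on $B(o,r)$ for $r\geq2$. That is,
\[
B(o,r)\subset M_r:=\{\tau\leq C\log r\}.
\]
Let $\xi_r$ equal $1$ on $B(o,\sqrt r)$, vanish outside $B(o,r)$, and be affine in $\log d(o,\cdot)$ in between. If the volume growth is not Euclidean, then $r^{-4}\Vol_{\tilde g}B(o,r)$ decreases to zero. In that case $\int|\nabla\xi_r|^4=o((\log r)^{-3})$, and this integral is conformally invariant.

On the other hand, $\Delta_c\tau\,\ud\mu_c=\frac12V\rho_0\,\ud\mu_g$, where $\rho_0$ is the source of $U_0$. For large $r$, H\"older's inequality and \eqref{pair} give, in the background $c$,
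\begin{align*}
0<\frac12\int_MV\rho_0\,\ud\mu_g=-\int_M\ip{\nabla\xi_r}{\nabla\tau}
&\leq\|\nabla\xi_r\|_{L^4}\,\|\lambda\|_{L^4(M_r)}\Vol_c(M_r)^{1/2}\\
&\leq C(\log r)^{3/4}\|\nabla\xi_r\|_{L^4}.
\end{align*}
The right-hand side would tend to zero, a contradiction. So $\tilde g$ has Euclidean volume growth.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
An open manifold with positive Ricci curvature has one end, by the splitting theorem \cite{CG}. An open manifold with nonnegative Ricci curvature and Euclidean volume growth has finite fundamental group, by a theorem of P.~Li \cite{PLi} and Anderson \cite{And}. We apply both results to $\tilde g$. The universal cover of $(M,g)$ is then a finite cover. It satisfies \eqref{hyp} and has total $Q$-curvature $|\pi_1(M)|\int_MQ_g\,\ud\mu_g$. Now apply \eqref{8pi} to this cover.
\end{proof}

We close with three examples concerning the hypotheses of Theorem \ref{main}.
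\begin{enumerate}
\item The total $Q$-curvature must be strictly positive. The round cylinder $\mathbb R\times\mathbb S^3$ has $R>0$ and $Q\equiv0$, but it has two ends.
\item The condition on the scalar curvature cannot be dropped. By \cite[Theorem 1.1]{Li}, every open four-manifold carries a complete metric with $Q>0$.
\item Completeness cannot be dropped. The round metric on $\mathbb S^4\setminus\mathbb S^2$ has $R>0$ and $Q>0$, but the fundamental group is infinite.
\end{enumerate}

Our argument does not cover the borderline case $\int Q_g\,\ud\mu_g=0$. In particular, it does not recover Li's finiteness theorem for $Q_g\equiv0$, and we have not treated the equality case of Corollary \ref{cor}. It would be interesting to know whether, in the borderline case, the conformal class always contains a complete $C^{1,1}$ metric of nonnegative Ricci curvature.

\begin{thebibliography}{99}

\bibitem{And} M. T. Anderson, \emph{On the topology of complete manifolds of non-negative Ricci curvature}, Topology \textbf{29} (1990), 41--55.

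\bibitem{Bus} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 213--230.

\bibitem{CN} G. Catino and C. B. Ndiaye, \emph{Integral pinching results for manifolds with boundary}, arXiv:0811.3899.

\bibitem{CGY} S.-Y. A. Chang, M. J. Gursky and P. C. Yang, \emph{An equation of Monge-Amp\`ere type in conformal geometry, and four-manifolds of positive Ricci curvature}, Ann. of Math. \textbf{155} (2002), 709--787.

\bibitem{CQY} S.-Y. A. Chang, J. Qing and P. C. Yang, \emph{On the Chern-Gauss-Bonnet integral for conformal metrics on $\mathbb R^4$}, Duke Math. J. \textbf{103} (2000), 523--544.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971), 119--128.

\bibitem{Chen1} S.-Y. S. Chen, \emph{Local estimates for some fully nonlinear elliptic equations}, Int. Math. Res. Not. (2005), no. 55, 3403--3425; arXiv:math/0510652.

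\bibitem{Chen2} S.-Y. S. Chen, \emph{Conformal deformation on manifolds with boundary}, arXiv:0811.2521.

\bibitem{Col} T. H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. \textbf{209} (2012), 229--263.

\bibitem{DW} J. A. J. Duncan and Y. Wang, \emph{Fully nonlinear Yamabe-type problems on non-compact manifolds}, arXiv:2401.07808.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Gur} M. J. Gursky, \emph{The principal eigenvalue of a conformally invariant differential operator, with an application to semilinear elliptic PDE}, Comm. Math. Phys. \textbf{207} (1999), 131--143.

\bibitem{GV} M. J. Gursky and J. A. Viaclovsky, \emph{A fully nonlinear equation on four-manifolds with positive scalar curvature}, J. Differential Geom. \textbf{63} (2003), 131--154.

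\bibitem{HK} P. Haj\l asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no. 688.

\bibitem{HY} F. Hang and P. C. Yang, \emph{Sign of Green's function of Paneitz operators and the $Q$ curvature}, Int. Math. Res. Not. (2015), no. 19, 9775--9791.

\bibitem{JLW} X. Jiang, M. Li and Z. Wang, \emph{Bonnet-Myers type theorems for $Q$-curvature on four-manifolds}, arXiv:2607.25343.

\bibitem{Li} M. Li, \emph{Fundamental group and $Q$-curvature on open four-manifolds}, arXiv:2611.19234.

\bibitem{LWX} M. Li, J. Wei and X. Xu, \emph{On geometry of $Q_g^{(2k)}$-curvature}, preprint.

\bibitem{PLi} P. Li, \emph{Large time behavior of the heat equation on complete manifolds with non-negative Ricci curvature}, Ann. of Math. \textbf{124} (1986), 1--21.

\bibitem{Tru} N. S. Trudinger, \emph{Fully nonlinear, uniformly elliptic equations under natural structure conditions}, Trans. Amer. Math. Soc. \textbf{278} (1983), 751--769.

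\end{thebibliography}

\end{document}
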